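\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HCE}{H^{CE}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Stable cohomology of moduli spaces of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

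\begin{document}
\begin{abstract}
We find a closed formula for the rational cohomology, in degrees at most $2g$, of the moduli space of hyperelliptic curves of genus $g$ with any number of marked points. The formula includes the Hodge structure and the action of the symmetric group, and the range is optimal.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the moduli stack
\[\HH_{g,n}=\{(C,c_1,\ldots,c_n)\mid c_i\in C,\ c_i\neq c_j\text{ for }i\ne j\}\]
of smooth complex hyperelliptic curves $C$ of genus $g\geq2$ with $n$ ordered marked points. We calculate $H^i(\HH_{g,n};\QQ)$ for every $n$ and every $i\leq 2g$. In this range the answer does not involve $g$, so we obtain the whole stable cohomology for every $n$. It is recorded in the following forms:

\begin{center}
{\def\arraystretch{1.2}
\begin{tabular}{cc}
Invariant & Computation\\\hline
Hodge structure and $S_n$-action & Theorem \ref{thm:main}\\
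Betti numbers & Corollary \ref{cor:betti}\\
Growth in $n$ and in $i$ & Corollary \ref{cor:growth}\\
Unordered marked points & Corollary \ref{cor:unordered}
\end{tabular}}
\end{center}

Parts of the picture were already available. The stack $\HH_{g}=\HH_{g,0}$ is rationally acyclic (see \cite{KL}). Its cohomology with symplectic coefficients stabilizes, as suggested by the point counts of Bergstr\"om \cite{Ber} and shown by Miller--Patzt--Petersen \cite{MPP}, and the stable values were found by Bergstr\"om--Diaconu--Petersen--Westerland \cite{BDPW}. Canning--Larson \cite{CL} computed the Chow ring of $\HH_{g,n}$ for $n\le 2g+6$, and Brandt--Chan--Kannan \cite{BCK} studied its top weight cohomology. The closest work is that of Petersen--Tommasi \cite{PT}, who treat the stable cohomology of $\HH_{g,n}$ for $n\leq5$ (but see Remark \ref{rem:PT}). Their method needs the cohomology of the ordered configuration spaces of a closed surface as a symplectic representation, which is not known for general $n$. Bianchi \cite{Bia} has suggested that the stable cohomology with unordered points should be explicitly computable.

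Our main contribution is to remove the restriction on $n$. The stable range $i\le 2g$ is independent of $n$, and it cannot be improved, already for $n=2$ (Remark \ref{rem:sharp}).

We avoid configuration spaces of the curve altogether. We first show that forgetting the sheet on which each marked point lies does not change the cohomology in degrees at most $2g$. What remains is a space of points on $\PP$ in which certain collisions are allowed, and its homology is that of a differential graded Lie algebra. The homology of a large ideal in this Lie algebra is a module over an exterior algebra. This module turns out to be free apart from four explicit summands, which forces every differential in the calculation.

The use of Chevalley--Eilenberg complexes for spaces of points is well established; see Getzler \cite{Get} and Knudsen \cite{Knu}, and, when collisions are allowed, Petersen \cite{Pet} and Ho \cite{Ho}. We reach such a complex through Pirashvili's higher Hochschild homology \cite{Pir}. In Section \ref{sec:model} we treat all numbers of branch points together and cancel the generators that involve only those points, as Drummond-Cole--Knudsen \cite{DCK} do for unordered configurations on closed surfaces. The algebra $R$ of that section is an algebraic counterpart of the target of the scanning map in \cite{BDPW}, although we do not use scanning.

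\section{Recollections}

\subsection{General conventions}
All coefficients are rational. Fix $\nu\geq1$, and let $W=\QQ^\nu$ with its standard grading by $\mathbb{N}^\nu$. Our vector spaces have a \emph{degree} $i$, a \emph{weight} $k$, and a \emph{multidegree} $\alpha\in\mathbb{N}^\nu$; we call $n=|\alpha|$ the \emph{size}. Only the degree produces signs. Differentials preserve weight and multidegree, the suspension $\sigma$ raises degree by one, and dual spaces are graded by the same indices as the originals. We write $\Sym$ for the graded symmetric algebra and $S^jW$ for the ordinary symmetric power. The \emph{character} of $V$ is
\[\ch V=\sum \dim V_{i,k,\alpha}\,(-t)^iL^kx^\alpha .\]

Suppose that $U_n$ is, for each $n$, a graded $S_n$-representation in direct sums of Tate Hodge structures. Assign weight $k$ to $\QQ(-k)$, and place the invariants of $U_{|\alpha|}$ under the Young subgroup $S_\alpha$ in multidegree $\alpha$. The resulting character $\ch U_\bullet$ is the generating series of the Frobenius characteristics of the $U_n$, in $\nu$ variables. Since $\nu$ is arbitrary, our formulas are identities of symmetric functions.

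Let $\psi_j$ raise each of $t,L,x_1,\ldots,x_\nu$ to the $j$th power. Put $\Exp f=\exp\sum_{j\ge1}\psi_j(f)/j$, and let $\Log$ be the inverse operation. Then $\ch\Sym V=\Exp\ch V$ when $V$ has positive size. With $h_j$ the complete symmetric functions, we abbreviate
\[s=tL,\qquad \Theta_m=\sum_{j\geq m}s^jh_j,\qquad \Theta=\Theta_0 .\]

\subsection{Lie algebras}
For a differential graded Lie algebra $\mathfrak a$, the Chevalley--Eilenberg complex is $CE(\mathfrak a)=\Sym(\sigma\mathfrak a)$. We write $\HCE(\mathfrak a)$ for its homology, $C^*(\mathfrak a)$ for the dual algebra, and $H(\mathfrak a)$ for the homology of the underlying complex of $\mathfrak a$. We refer to \cite[\S\S21--23]{FHT} for these objects, and for free Lie algebras and minimal Lie models.

\begin{lemma}\label{lem:abelian}
Suppose that $\mathfrak a$ has positive size and contains an abelian differential graded subalgebra $\mathfrak b$ with $H(\mathfrak b)\to H(\mathfrak a)$ surjective. Then the word length filtration of $\HCE(\mathfrak a)$ has associated graded $\Sym(\sigma H(\mathfrak a))$, compatibly with all derivations of $\mathfrak a$ that commute with the differential in the graded sense.
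\end{lemma}
\begin{proof}
The word length spectral sequence has first page $\Sym(\sigma H(\mathfrak a))$. The one for $\mathfrak b$ degenerates and surjects onto this page, so every class is a permanent cycle.
\end{proof}

\subsection{Modules over an exterior algebra}
Regard $W$ as an abelian Lie algebra in degree $1$ and weight $1$. Its enveloping algebra is the exterior algebra $\Lambda$, and $\ch\Lambda=\Theta^{-1}$. Free $\Lambda$-modules are injective, and the tensor product of a free module with any module is free. Let $S=C^*(W)$, a polynomial ring on generators of degree $2$ and weight $1$, and let $\fm$ be its augmentation ideal.

In the Koszul resolution $\cdots\to\Lambda\otimes S^2W\to\Lambda\otimes W\to\Lambda\to\QQ$, let $\Omega^m$ be the image of $\Lambda\otimes S^mW$. Its space of generators is $S^mW$. Up to shifts in degree and weight,
\[\Ext_\Lambda(\Omega^m,\QQ)\cong\fm^m\text{ as $S$-modules},\qquad \Omega^m\otimes\Omega^{m'}\cong\Omega^{m+m'}\oplus(\text{free}).\]
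The resolution also shows that a shifted copy of $\Omega^m$ whose generators have character $\gamma s^mh_m$ has character $\gamma\,\Theta_m/\Theta$.

For $0\neq w\in W\otimes\mathbb{C}$, let $H(P;w)$ be the homology of multiplication by $w$ on $P\otimes\mathbb{C}$. This functor is symmetric monoidal with values in super vector spaces, so it commutes with symmetric powers and Lie powers. A finite dimensional graded module $P$ is free if and only if $H(P;w)=0$ for all $w\neq0$ \cite{AAH}. By induction, $H(\Omega^m;w)$ is a line, and it is spanned by the generator $w^m$.

\section{Pointed hyperelliptic curves}

\subsection{Technical setup}
Let $Y_{g,n}$ be the coarse moduli space of pointed hyperelliptic curves equipped with a map $C\to\PP$ of degree two. The corresponding stack is a $\mathrm{PGL}_2$-torsor over $\HH_{g,n}$.

\begin{defi}
Let $Z_{d,n}$ be the space of tuples $(B,z_1,\ldots,z_n)$, where $B$ is a reduced effective divisor of degree $d$ on $\PP$, the $z_j$ are points of $\PP$, and every point has multiplicity at most two in $B+z_1+\cdots+z_n$.
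\end{defi}

This is a smooth variety of dimension $d+n$. Recording the branch divisor and the images of the marked points gives a surjection $\varphi:Y_{g,n}\to Z_{2g+2,n}$ with finite fibers. Our first technical result is proved in Section \ref{sec:sheets}.

\begin{thm}\label{thm:sheets}
The map $\varphi^*:H^i(Z_{2g+2,n})\to H^i(Y_{g,n})$ is an isomorphism for $i\leq 2g$.
\end{thm}

\begin{defi}
Let $\fl$ be the free graded Lie algebra on $W$, in degree $1$ and weight $1$, and on copies $\iota^aS^2W$ of $S^2W$ for $a\geq0$, in degree $3+a$ and weight $2+a$. Its differential $\partial$ sends $ww'\in\iota^0S^2W$ to $[w,w']$ and kills the other generators. Let $\iota$ be the odd derivation of $\fl$ that kills $W$ and raises $a$ by one; it anticommutes with $\partial$. Finally, put
\[\fh=\fl\otimes\QQ[\eps]/(\eps^2)=\fl\oplus\eps\fl,\quad\text{with differential }\partial+\eps\iota,\]
where $\eps$ has degree $-2$ and weight $-1$.
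\end{defi}

The second result, proved in Section \ref{sec:model}, connects $\fh$ to geometry.

\begin{thm}\label{thm:model}
The cohomology of $Z_{d,n}$ is a direct sum of Tate Hodge structures, and
\[\ch H^*(Z_{d,\bullet})\equiv(1-t^3L^2)\ch\HCE(\fh)\pmod{t^{d}}.\]
\end{thm}

The third, proved in Section \ref{sec:lie}, evaluates the right hand side. Define
\begin{align*}
\mu&=t-\frac{t}{\Theta}\Big(1+sh_1+\frac{s^2h_2}{1+s}\Big),\\
\mathcal Q&=\Theta\cdot\Exp\big((1+s^{-1})\Log(1-\mu)\big)-(1-t)\big(\Theta_1-L^{-1}\Theta_4\big).
\end{align*}

\begin{thm}\label{thm:lie}
We have $\ch\HCE(\fh)=\Exp(h_1)\,\mathcal Q$.
\end{thm}

\subsection{Results}

\begin{thm}\label{thm:main}
For $g\geq2$, $n\geq0$ and $i\leq2g$, the group $H^i(\HH_{g,n})$ is a direct sum of Tate Hodge structures. Moreover,
\[\ch H^{\le 2g}(\HH_{g,\bullet})\equiv\Exp(h_1)\,\mathcal Q\pmod{t^{2g+1}}.\]
\end{thm}
\begin{proof}
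Rationally, a $\mathrm{PGL}_2$-torsor is a bundle of $3$-spheres. The Euler class of ours is pulled back from $H^4(\HH_g)=0$. The Gysin sequence therefore gives $S_n$-equivariant exact sequences of mixed Hodge structures
\[0\to H^i(\HH_{g,n})\to H^i(Y_{g,n})\to H^{i-3}(\HH_{g,n})(-2)\to0.\]
Apply Theorems \ref{thm:sheets}, \ref{thm:model} and \ref{thm:lie}, and divide by $1-t^3L^2$.
\end{proof}

Writing $[\lambda]$ for a Schur function, the terms of $\mathcal Q$ of size at most four are
\[1+t^2L[1]-t^3L^2[3]-t^5L^3[4]+t^6L^4\,\frac{[3,1]+s^2\big([4]+[2,2]\big)}{(1+s)(1+s^2)}.\]
Let $\beta_i(n)$ be the common dimension of $H^i(\HH_{g,n})$ for $2g\geq i$.

\begin{corollary}\label{cor:betti}
The series $\sum_{i,n}\beta_i(n)\,t^i x^n/n!$ equals
\[
e^{(1-t)x}\left[1+t-te^{tx}\Big(1-tx+\frac{t^2x^2}{2(1-t)}\Big)\right]^{1-1/t}
+(1+t)\,e^x\Big(tx-\frac{t^2x^2}{2}+\frac{t^3x^3}{6}\Big).
\]
\end{corollary}
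\begin{proof}
Send the first power sum to $x$ and the others to zero. Then $h_j$ becomes $x^j/j!$, and $\Exp$ and $\Log$ become $\exp$ and $\log$. Set $L=1$ and replace $t$ by $-t$.
\end{proof}

Thus $\sum_i\beta_i(n)t^i=\sum_m\binom nmQ_m(t)$, where $Q_m(t)x^m/m!$ is the image of the size $m$ part of $\mathcal Q$. The first few $Q_m$ appear in Figure \ref{fig:Q}.

\begin{figure}[ht]
\[\def\arraystretch{1.6}
\begin{array}{c|l}
m&Q_m(t)\\\hline
0,\,1,\,2,\,3&1,\quad t^2,\quad 0,\quad t^3\\
4&t^5+\frac{3t^6}{1-t}\\
5&9t^6+\frac{15t^7}{1-t}\\
6&10t^6+36t^7+\frac{45t^8}{1-t}+\frac{15t^9(1+t)}{(1-t)^2}
\end{array}\]
\caption{The series $Q_m$ for small $m$.}\label{fig:Q}
\end{figure}

\begin{corollary}\label{cor:growth}
For fixed $i$, the function $\beta_i(n)$ is a polynomial in $n\geq0$ of degree at most $i$. For $i=0,\ldots,6$, these polynomials are
\[1,\quad 0,\quad n,\quad \binom n3,\quad 0,\quad\binom n4,\quad 3\binom n4+9\binom n5+10\binom n6.\]
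For fixed $n\geq4$, put $r=\lfloor n/2\rfloor$. Then $\beta_i(n)$ is a polynomial in $i$ for large $i$, with leading term
\[\frac{n!\,r^{n-2r-1}}{2^r(r-2)!}\,i^{r-2}.\]
\end{corollary}
\begin{proof}
In every term of $\mu$, the exponent of $t$ exceeds the size. Hence in every term of $\mathcal Q$ it is at least the size. So $t^m$ divides $Q_m$, and the first claims follow from Figure \ref{fig:Q}.

Write the bracket in Corollary \ref{cor:betti} as $1-f$ and expand by the binomial series. The series $f$ is divisible by $x^2$ and has polar part $x^2e^x/(2(1-t))$ at $t=1$. For $j\geq1$, the coefficient of $f^j$ is $(1-t)/j+O((1-t)^2)$. The coefficient of $x^n$ is therefore a rational function whose only pole is at $t=1$, with leading polar term the coefficient of $x^n$ in $(1-t)^{1-r}(x^2e^x/2)^r/r$.
\end{proof}

\begin{corollary}\label{cor:unordered}
For $i\leq2g$, the dimension of $H^i(\HH_{g,n}/S_n)$ is the coefficient of $(-t)^ix^n$ in
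\[\frac{\Exp\Big((1+t^{-1})\Log\big(1-\frac{t^4x^2(1+x)}{1+t}\big)\Big)-(1-t)(tx-t^4x^4)}{(1-x)(1-tx)}.\]
It is independent of $n$ for $n\geq i$.
\end{corollary}
\begin{proof}
Take $\nu=1$ and $L=1$ in Theorem \ref{thm:main}. The last claim follows from the bound on sizes in the previous proof.
\end{proof}

\begin{remark}
At $t=1$, the series $\Exp(h_1)\mathcal Q$ becomes
\[\Exp\Big((1+L^{-1})\Log\big(1+Lh_1+\tfrac{L^2}{1+L}h_2\big)\Big).\]
With $L=q^{-1}$, this is the Euler product over $\PP$ that one expects from counting points over $\mathbb F_q$ in large genus; compare \cite{Ber,BDPW}.
\end{remark}

\begin{remark}\label{rem:PT}
The calculation in \cite{PT} rests on the assertion that the cohomology of the configuration spaces of a family of hyperelliptic curves splits into pure variations of Hodge structure \cite[Theorem 1.13, Corollary 1.10]{PT}. We do not use this assertion, and it is not compatible with Theorem \ref{thm:main} when $n=4$. Indeed, the fourth cohomology of the space of four points contains $V_{2,2}\otimes[2,2]$, restricted from $C^4$, and $H^1(\HH_g;V_{2,2})\neq0$ for large $g$ \cite{BDPW}. If this local system were a direct summand, then $H^5(\HH_{g,4})$ would contain $[2,2]$, whereas we find only $[4]$. We believe that the extension responsible is given by the second Johnson homomorphism, in analogy with Looijenga's example for three points \cite{Loo}. Nothing below depends on this remark.
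\end{remark}

\section{Proof of Theorem \ref{thm:sheets}}\label{sec:sheets}

For a smooth connected complex curve $\Sigma$, let $\Sigma^{(e)}$ be its $e$th symmetric power and $B_e(\Sigma)\subset\Sigma^{(e)}$ the set of reduced divisors. A rank one local system $\chi$ on $\Sigma$ determines one on $\Sigma^{(e)}$, with stalk $\bigotimes\chi_{b_j}$ at $\sum b_j$. We denote it by $\chi$ as well.

\begin{lemma}\label{lem:vanish}
If $\chi$ has order two, then $H^j_c(B_e(\Sigma);\chi)=0$ for $j>e+1$.
\end{lemma}
\begin{proof}
We use the inclusion--exclusion resolution of \cite{Ban,DH}. Consider the finite maps
\[\pi_q:\Sigma^q\times\Sigma^{(e-2q)}\to\Sigma^{(e)},\qquad(b_1,\ldots,b_q,D)\mapsto2b_1+\cdots+2b_q+D,\]
and let $\mathcal F^q$ be the summand of $\pi_{q*}\QQ$ on which $S_q$ acts by the sign. Absorbing some $2b_l$ into $D$ gives face maps, whose alternating sum makes $\mathcal F^\bullet$ a complex. Its stalk at a divisor is the augmented cochain complex of the simplex on the set of multiple points of that divisor. So $\mathcal F^\bullet$ resolves the extension by zero of the constant sheaf on $B_e(\Sigma)$.

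Since $\chi^{\otimes2}$ is trivial,
\[H_c^*(\Sigma^{(e)};\mathcal F^q\otimes\chi)=\big(H^*_c(\Sigma)^{\otimes q}\big)^{\mathrm{sgn}}\otimes\big(H_c^*(\Sigma;\chi)^{\otimes (e-2q)}\big)^{S_{e-2q}}.\]
The line $H^2_c(\Sigma)$ occurs at most once in an alternating tensor, so the first factor lies in degrees at most $q+1$. Since $\chi$ is nontrivial, $H_c^*(\Sigma;\chi)$ lies in degree one, so the second factor lies in degree $e-2q$. Thus $\mathcal F^q$ contributes only in total degrees at most $q+(q+1)+(e-2q)=e+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheets}]
Put $d=2g+2$ and $N=d+n$. Both $Y=Y_{g,n}$ and $Z=Z_{d,n}$ are oriented rational homology manifolds of dimension $2N$. There is therefore a trace $\varphi_!\QQ\to\QQ$, and the map it induces on compactly supported cohomology is the transpose of $\varphi^*$ under Poincar\'e duality. On stalks, it sends each point of a fiber to its local degree, which is positive. Hence it is surjective. Let $\mathcal K$ be its kernel. It suffices to show that
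\begin{equation}\label{eq:K}
H^j_c(Z;\mathcal K)=0\quad\text{for }j>2n+d+1=2N-(2g+1).
\end{equation}

Stratify $Z$ according to which of the $z_j$ coincide and which lie on $B$. Fix a stratum. Suppose that the $z_j$ take $m\le n$ distinct values, let $F$ be the set of those not on $B$, and let $e\leq d$ be the number of unmarked points of $B$. The stratum is a fiber bundle over the ordered configuration space of $m$ points in $\PP$. Its fiber is $B_e(\Sigma)$, where $\Sigma$ is the complement of the $m$ points.

Over each point of $F$ there are exactly two ways to lift the one or two marked points lying there, and lifts are identified under the hyperelliptic involution. So over this stratum $\varphi$ is a principal bundle for $(\mathbb Z/2)^F$ modulo the diagonal. Consequently $\varphi_!\QQ$ is a sum of rank one local systems $\mathcal L_I$, indexed by the subsets $I\subset F$ of even cardinality. By semisimplicity, $\mathcal K\cong\bigoplus_{I\neq\varnothing}\mathcal L_I$ on the stratum.

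If the curve is $y^2=f(z)$, then $\mathcal L_I$ is the local system of square roots of $\prod_{z\in I}f(z)$. Its restriction to $B_e(\Sigma)$ thus comes from the local system $\chi$ on $\Sigma$ with monodromy $-1$ around the points of $I$ and $+1$ around the other punctures. By Lemma \ref{lem:vanish} and the Leray spectral sequence, the compactly supported cohomology of the stratum with coefficients in $\mathcal K$ vanishes above degree $2m+e+1\leq2n+d+1$. This proves \eqref{eq:K}.
\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

In this section there is one further grading, which we call \emph{charge} and which counts branch points. The collisions allowed in $Z_{d,n}$ are the nonzero monomials of the algebra
\[R=\Sym(W^\vee\oplus\QQ u)\big/\big(u^2,\ \text{all products of three generators}\big).\]
Here the generators have cohomological degree $2$ and weight $1$. The generator $u$ has size $0$ and charge $1$, and $W^\vee$ has charge $0$.

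Let $\mathbb L$ denote the free graded Lie algebra. Put $\fg=\mathbb L(\iota)\ltimes\fl$, where the generator $\iota$ has degree, weight and charge $1$ and acts by the derivation of the same name.

\begin{lemma}\label{lem:R}
The algebras $C^*(\fg)$ and $R$ are quasi-isomorphic, compatibly with all gradings.
\end{lemma}
\begin{proof}
The Quillen model of $R$ \cite[\S22]{FHT} is free on $\iota$, $W$, $S^2W$, and elements $e_w$ depending linearly on $w\in W$. After rescaling, $\partial e_w=[\iota,w]$ and $\partial(ww')=[w,w']$. Omitting $S^2W$ leaves the Quillen model of $S^2\times\bigvee_\nu S^2$, which maps quasi-isomorphically onto $\mathbb L(\iota)\times\mathbb L(W)$. Freely adjoining $S^2W$ to both sides preserves this property, as one sees by filtering the enveloping algebras by the number of new generators. By its universal property, the free product of $\mathbb L(\iota)\times\mathbb L(W)$ with $\mathbb L(S^2W)$ is $\fg$.
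\end{proof}

Write $C^*(\fg)=\Sym(V)$ and $\mathcal A=C^*(\fg\oplus\eps\fg)=\Sym(V\oplus V')$, where $\fg\oplus\eps\fg$ has the untwisted differential $\partial$. Let $\mathcal A_d$ be the summand of charge $d$.

\begin{lemma}\label{lem:loday}
The cohomology of $Z_{d,n}$ is a direct sum of Tate Hodge structures, and $\ch H^*(Z_{d,\bullet})=\ch H(\mathcal A_d)$.
\end{lemma}
\begin{proof}
Put $N=d+n$. Let $D\subset(\PP)^N$ be the union of the diagonals on which two of the first $d$ coordinates agree, or any three coordinates agree. Then $H_c^*(Z_{d,n})=H^*((\PP)^N,D)^{S_d}$. The squaring map of $\PP$ acts algebraically on this pair. The Mayer--Vietoris spectral sequence of the pair is built from the cohomology of powers of $\PP$, and on such a power squaring acts on $H^{2j}$ by $2^j$. So the generalized $2^j$-eigenspace of $H^*_c(Z_{d,n})$ is a sum of copies of $\QQ(-j)$. This proves the first claim. Under Poincar\'e duality, this eigenspace corresponds to the part of $H^*(Z_{d,n})$ of weight $N-j$.

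Let $K$ be the singular simplicial set of $\PP$. For a commutative differential graded algebra $A$, let $K\otimes A$ be the total complex of the simplicial algebra $q\mapsto A^{\otimes K_q}$ of \cite{Pir}, with simplicial degree counted negatively. This construction preserves quasi-isomorphisms. In charge $d$ and multidegree $\alpha$, the monomial basis of $R^{\otimes K_q}$ is the set of $(S_d\times S_\alpha)$-orbits of those elements of $K_q^N$ that lie on none of the above diagonals. The cohomology of this summand of $K\otimes R$ in degree $i$ is therefore
\[H_{2N-i}((\PP)^N,D)_{S_d\times S_\alpha}\cong H^i(Z_{d,n})^{S_\alpha}.\]

By Lemma \ref{lem:R}, we may replace $R$ by $A=\Sym(V)$. Filter $K\otimes A$ by the powers of the simplicial ideal $J=\ker(K\otimes A\to A)$. This filtration is finite in each charge and multidegree. Since $A$ is free as a graded algebra,
\[J^j/J^{j+1}=\Sym^j_A\big(\Omega_{A/\QQ}\otimes\widetilde{\QQ}[K]\big),\]
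where $\widetilde{\QQ}[K]$ denotes reduced chains. These chains have one-dimensional homology, in degree two, and squaring acts on it by $2$. Thus $J^j/J^{j+1}$ is quasi-isomorphic to the summand $\Sym(V)\otimes\Sym^j(V')$ of $\mathcal A$, and squaring acts on its cohomology by $2^j$. The spectral sequence of the filtration commutes with squaring, so it degenerates. Finally, the part of this summand of charge $d$ and size $n$ has weight $N-j$, as required.
\end{proof}

Let $u,y,p,y'$ be the generators of $\mathcal A$ dual to $\iota$, $[\iota,\iota]$, $\eps\iota$, $\eps[\iota,\iota]$, respectively:
\[\begin{array}{l|cccc}
&u&y&p&y'\\\hline
\text{degree}&2&3&0&1\\
\text{weight}&1&2&0&1\\
\text{charge}&1&2&1&2
\end{array}\]
Write $\delta$ for the differential of $\mathcal A$. Then $u$ and $p$ are cocycles, while $\delta y$ and $\delta y'$ are nonzero multiples of $u^2$ and $up$. Put $\mathcal C=\mathcal A/(p-1)$.

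\begin{lemma}\label{lem:stab}
The map $H^i(\mathcal A_d)\to H^i(\mathcal C)$ is bijective for $i<d$ and injective for $i=d$.
\end{lemma}
\begin{proof}
The chain map $\mathcal A_d\to\mathcal C$ is injective, and its image is spanned by the monomials of charge at most $d$ that do not involve $p$. Every generator other than $p$ and $y'$ has charge at most its degree, and $(y')^2=0$. So a monomial of degree $i$ not involving $p$ has charge at most $i+1$. The chain map is therefore bijective in degrees below $d$.
\end{proof}

\begin{lemma}\label{lem:cancel}
We have $\ch H(\mathcal C)=(1-t^3L^2)\ch\HCE(\fh)$.
\end{lemma}
\begin{proof}
In $\mathcal C$, the element $\delta y'$ is a nonzero multiple of $u$. Filtering the ideal $(u,y')$ by its powers shows that it is acyclic, so we may replace $\mathcal C$ by $\mathcal C'=\mathcal C/(u,y')$. There $y$ is a cocycle.

Let $\xi$ and $\xi'$ be the tautological odd elements of $\mathcal A\mathbin{\widehat\otimes}\fg$ whose coordinates are the generators in $V$ and $V'$, respectively. The differential is determined by
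\[(\delta+\partial)\xi=-\tfrac12[\xi,\xi],\qquad(\delta+\partial)\xi'=-[\xi,\xi'].\]
When $p=1$ and $u=y=y'=0$, the elements $\xi$ and $\xi'-\iota$ have values in $\fl$. The equations then identify $\mathcal C'/(y)$ with $C^*(\fh)$, after changing the sign of $\eps$ if necessary.

Define an odd derivation $\theta$ of $\mathcal A$ by $\theta\xi=[\xi',\xi']$ and $\theta\xi'=0$. It anticommutes with $\delta$. On $\xi'$, this is the identity $[[\xi',\xi'],\xi']=0$. On $\xi$, it holds because
\[(\delta+\partial)[\xi',\xi']=-[\xi,[\xi',\xi']]\quad\text{and}\quad\theta\big(-\tfrac12[\xi,\xi]\big)=[\xi,[\xi',\xi']].\]
Now $\theta$ kills $u$, $p$ and $y'$, and $\theta y$ is a nonzero multiple of $p^2$. So $\theta$ descends to $\mathcal C'$, where we rescale it to have $\theta y=1$. The chain map $c\mapsto y\,\theta(c)$ is then a projection of $\mathcal C'$ onto $y\mathcal C'$. Hence $\mathcal C'\cong C^*(\fh)\oplus y\,C^*(\fh)$ as a complex.
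\end{proof}

Theorem \ref{thm:model} follows from Lemmas \ref{lem:loday}, \ref{lem:stab} and \ref{lem:cancel}.

\begin{remark}\label{rem:sharp}
The formula of Theorem \ref{thm:main} fails for $n=2$ and $i=2g+1=d-1$. In this case $\mathcal K$ is supported on one stratum, whose base is simply connected and for which $\Sigma=\mathbb C^\times$ and $H_c^*(\Sigma;\chi)=0$. Only $q=d/2$ contributes in Lemma \ref{lem:vanish}, and it gives $H_c^{d+5}(Z;\mathcal K)\neq0$. The group $H_c^{d+4}(Z)$ is dual to $H^d(Z_{d,2})$. The latter vanishes by Lemma \ref{lem:stab}, since $H(\mathcal C)$ lies in degrees at most $5<d$ in size two. Together with \eqref{eq:K}, this shows that $H^{d-1}(Y_{g,2})$ is strictly larger than its stable value. Hence $H^{2g+1}(\HH_{g,2})\neq0$, although $\beta_{2g+1}(2)=0$; compare \cite{BCK}.
\end{remark}

\section{Proof of Theorem \ref{thm:lie}}\label{sec:lie}

Let $\fn$ be the kernel of the projection from $\fl$ to the abelian Lie algebra $W$. Both $\partial$ and $\iota$ take values in $\fn$. We work upwards through the differential graded subalgebras
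\[\fk_0=\fn\oplus\eps\fn,\qquad\fk=\fn\oplus\eps\fl,\qquad\fh_0=\fl\oplus\eps\fn\]
of $\fh$. Here $\fh_0/\fk_0=W$ and $\fh/\fh_0=\fk/\fk_0=\eps W$. The elements of $W\subset\fl$ are cycles whose brackets are boundaries, so $H(\fn)$ is a $\Lambda$-module on which $W$ acts by derivations.

\begin{lemma}\label{lem:n}
As a Lie algebra with actions of $\Lambda$ and $\iota$, the homology $H(\fn)$ is free on
\[M=\Omega^3\oplus\bigoplus_{a\geq1}\Lambda\otimes\iota^aS^2W\ \subset\ \bigoplus_{a\geq0}\Lambda\otimes\iota^aS^2W.\]
The derivation $\iota$ is injective on $H(\fn)$, and $\ch M=\mu$.
\end{lemma}
\begin{proof}
Let $G$ be the space of generators of $\fl$. The subalgebra $\fn$ is free, and the standard resolution of $\QQ$ over the tensor algebra on $G$ gives an exact sequence
\[0\to\fn/[\fn,\fn]\to\Lambda\otimes G\to\Lambda\to\QQ\to0.\]
Thus $\fn/[\fn,\fn]=\Omega^2\oplus\bigoplus_{a\geq0}\Lambda\otimes\iota^aS^2W$. The only nonzero component of $\partial$ is the Koszul map from $\Lambda\otimes\iota^0 S^2W$ onto $\Omega^2$, so the homology is $M$. Up to sign, $\iota$ acts by raising $a$.

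The minimal model of $\fn$ is therefore $\mathbb L(M)$. Grade $\fl$ by the number of generators not in $W$. The differential lowers this number by one, and it equals one on all of $M$. So the differential of the minimal model vanishes, and $H(\fn)=\mathbb L(M)$, with this grading equal to bracket length. Both $\Lambda$ and $\iota$ preserve the grading, and hence preserve $M$.

The $r$th Lie power of $M$ embeds in $(\Lambda\otimes S^2W\otimes\QQ[\iota])^{\otimes r}$. There $\iota^2$ acts as $\iota_1^2+\cdots+\iota_r^2$, which is injective. Finally,
\[\ch M=\frac{t}{\Theta}\Big(\Theta_3+\frac{s^3h_2}{1+s}\Big)=\mu.\qedhere\]
\end{proof}

To an element of degree $i$, weight $k$ and size $n$ we assign the \emph{type} $(i-k,\,k-n)$. The action of $\Lambda$ preserves type. Put $P=\HCE(\fk_0)$.

\begin{lemma}\label{lem:P}
We have $\ch P=\Exp\big((1+s^{-1})\Log(1-\mu)\big)$ and $\ch\HCE(\fk)=\Exp(h_1)\ch P$. As a $\Lambda$-module,
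\[P\cong\QQ\oplus\Omega^2\oplus\Omega^3\oplus\Omega^5\oplus F,\]
where $F$ is free and satisfies $i-k\geq2$, and the other summands are placed as follows:
\[\def\arraystretch{1.3}\begin{array}{l|cccc}
&\QQ&\Omega^2&\Omega^3&\Omega^5\\\hline
\text{type}&(0,0)&(1,0)&(1,-1)&(2,-1)\\
\text{character}&1&-t\Theta_2/\Theta&-L^{-1}\Theta_3/\Theta&tL^{-1}\Theta_5/\Theta
\end{array}\]
\end{lemma}
\begin{proof}
Put $\overline N=\mathbb L(M)/\iota\mathbb L(M)$. The connecting maps for the subcomplexes $\eps\fn\subset\fk_0$ and $\eps\fl\subset\fk$ are given by $\iota$, which is injective. Since $H(\fl)=W\oplus H(\fn)$, we get
\[H(\fk_0)=\eps\overline N,\qquad H(\fk)=\eps W\oplus\eps\overline N.\]
The abelian subalgebras $\eps\fn$ and $\eps\fl$ surject onto these homologies, so Lemma \ref{lem:abelian} applies. By Poincar\'e--Birkhoff--Witt, $\ch\mathbb L(M)=-\Log(1-\mu)$. Passing to $\overline N$ multiplies this by $1+s$, and applying $\sigma\eps$ multiplies it by $-s^{-1}$. Since $\ch(\sigma\eps W)=h_1$, both character formulas follow.

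The line $H(M;w)$ is spanned by a generator of $\Omega^3$, which has degree $4$. The higher Lie powers of an even line vanish, so $\mathbb L^r(M)$ is a free $\Lambda$-module for $r\geq2$. (We apply the criterion for freeness to the finite dimensional summands with a fixed total power of $\iota$.) Its submodule $\iota\mathbb L^r(M)$ is also free, and hence so is the quotient. In bracket length one,
\[M/\iota M=\Omega^3\oplus\iota\big((\Lambda\otimes S^2W)/\Omega^3\big)\cong\Omega^3\oplus\Omega^2.\]
Thus $\sigma\eps\overline N=\Omega^3\oplus\Omega^2\oplus F'$, where $F'$ is free. On this space $i-k$ equals the bracket length, so $i-k\geq2$ on $F'$.

The generators of these copies of $\Omega^3$ and $\Omega^2$ have degree $3$ and weight $2$. So $H(-;w)$ is an odd line on each, and their higher graded symmetric powers are free. Therefore
\[\Sym(\sigma\eps\overline N)\cong(\QQ\oplus\Omega^3)\otimes(\QQ\oplus\Omega^2)\oplus(\text{free}),\]
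and this has the stated form because $\Omega^3\otimes\Omega^2\cong\Omega^5\oplus(\text{free})$.

In each type, $P$ is finite dimensional and at most one layer of its word length filtration fails to be free. Free modules are both projective and injective, so the filtration splits.
\end{proof}

\begin{lemma}\label{lem:h0}
We have $\ch\HCE(\fh_0)=\mathcal Q$. The cokernel of $P\to\HCE(\fh_0)$ is concentrated in bidegrees $(i,k)=(2,1)$ and $(5,3)$, and $\HCE(\fh_0)$ vanishes in bidegrees $(1,1)$ and $(4,3)$.
\end{lemma}
\begin{proof}
The cohomological Hochschild--Serre spectral sequence of the ideal $\fk_0\subset\fh_0$ is a spectral sequence of $S$-modules. By Lemma \ref{lem:P},
\[E_2=\Ext_\Lambda(P,\QQ)=S\oplus\fm^2\oplus\fm^3\oplus\fm^5\oplus T.\]
Here $T=\mathrm{Hom}_\Lambda(F,\QQ)$ lies in column zero and is killed by $\fm$, and the polynomials of degree $m+c$ in $\fm^m$ lie in column $c$. Label each summand by the type of the part of $P$ from which it comes. The differential $d_r$ lowers the first entry of this label by $r-1$ and preserves the second.

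The action of $S$ on the abutment factors through the cohomology of $C^*(\fl)$, via the projection $\fh_0\to\fl$. Since $\fl$ is free on generators of size at most two, this cohomology vanishes in size three. Hence $\fm^3E_\infty=0$.

Tensor the spectral sequence with the fraction field of $S$. Four one-dimensional spaces remain, and none of them survives. In view of their labels, both
\[d_2:\fm^2\to S\qquad\text{and}\qquad d_2:\fm^5\to\fm^3\]
are nonzero. These are maps between torsion-free modules of rank one, so they are injective. They preserve size, so by counting dimensions their images are $\fm^2$ and $\fm^5$. Also $d_2T=0$, since the positive columns are torsion-free. We conclude that
\[E_3=S/\fm^2\oplus\fm^3/\fm^5\oplus T.\]
This lies in columns zero and one, so $E_3=E_\infty$.

Column one is dual to the cokernel in the statement. It consists of $\fm/\fm^2$, in bidegree $(2,1)$, and $\fm^4/\fm^5$, in bidegree $(5,3)$. Since $i-k\geq2$ on $T$, the only classes with $i-k\leq1$ have bidegrees $(0,0)$, $(2,1)$ and $(3,2)$. This proves the vanishing claim.

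Finally,
\begin{align*}
\ch T=\Theta\ch F&=\Theta\ch P-\Theta+t\Theta_2+L^{-1}\Theta_3-tL^{-1}\Theta_5,\\
\ch(S/\fm^2\oplus\fm^3/\fm^5)&=1+tsh_1-L^{-1}s^3h_3-tL^{-1}s^4h_4.
\end{align*}
The sum is $\Theta\ch P-(1-t)(\Theta_1-L^{-1}\Theta_4)=\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
The inclusion $\fk\subset\fh$ induces a map between the homological Hochschild--Serre spectral sequences of the ideals $\fk_0\subset\fk$ and $\fh_0\subset\fh$. On first pages it is
\[\Sym(\sigma\eps W)\otimes P\to\Sym(\sigma\eps W)\otimes\HCE(\fh_0).\]
The source degenerates, because its first page and its abutment have the same character by Lemma \ref{lem:P}. So the image consists of permanent cycles.

The space $\sigma\eps W$ has degree and weight zero. By Lemma \ref{lem:h0}, the image is therefore everything outside the bidegrees $(2,1)$ and $(5,3)$. A differential out of one of these would land in bidegree $(1,1)$ or $(4,3)$, where the page vanishes. Hence the target degenerates too, and $\ch\HCE(\fh)=\Exp(h_1)\,\mathcal Q$.
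\end{proof}

\begin{thebibliography}{BDPW}
\bibitem[AAH]{AAH} A. Aramova, L. Avramov, and J. Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[Ban]{Ban} O. Banerjee, \emph{Filtration of cohomology via symmetric semisimplicial spaces}, arXiv:1909.00458.
\bibitem[Ber]{Ber} J. Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. 14 (2009).
\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen, and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.
\bibitem[Bia]{Bia} A. Bianchi, \emph{Stable rational cohomology splitting of moduli of branched covers of curves}, arXiv:2609.36884.
\bibitem[BCK]{BCK} M. Brandt, M. Chan, and S. Kannan, \emph{On the weight zero compactly supported cohomology of $\mathcal H_{g,n}$}, Forum Math. Sigma 12 (2024).
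\bibitem[CL]{CL} S. Canning and H. Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.
\bibitem[DH]{DH} R. Das and S. Howe, \emph{Cohomological and motivic inclusion--exclusion}, Compos. Math. 160 (2024).
\bibitem[DCK]{DCK} G. C. Drummond-Cole and B. Knudsen, \emph{Betti numbers of configuration spaces of surfaces}, J. Lond. Math. Soc. 96 (2017).
\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.
\bibitem[Get]{Get} E. Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999).
\bibitem[Ho]{Ho} Q. P. Ho, \emph{Homological stability and densities of generalized configuration spaces}, Geom. Topol. 25 (2021).
\bibitem[KL]{KL} M. Kisin and G. I. Lehrer, \emph{Equivariant Poincar\'e polynomials and counting points over finite fields}, J. Algebra 247 (2002).
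\bibitem[Knu]{Knu} B. Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. 17 (2017).
\bibitem[Loo]{Loo} E. Looijenga, \emph{Torelli group action on the configuration space of a surface}, J. Topol. Anal. 15 (2023).
\bibitem[MPP]{MPP} J. Miller, P. Patzt, and D. Petersen, \emph{Representation stability, secondary stability, and polynomial functors}, arXiv:1910.05574.
\bibitem[Pet]{Pet} D. Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. 156 (2020).
\bibitem[PT]{PT} D. Petersen and O. Tommasi, \emph{Multiplicative Chow--K\"unneth decomposition and homology splitting of configuration spaces}, arXiv:2401.06455.
\bibitem[Pir]{Pir} T. Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).
\end{thebibliography}
\end{document}
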